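\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\gO}{\mathrm{O}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the classification of strongly real classes in finite unitary groups of odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Gates, Singh, and Vinroot: for $q$ odd, a real element of $\U(n, \FF_q)$ is strongly real exactly when each of its elementary divisors $(t \pm 1)^{2m}$ has even multiplicity, or equivalently, when it lies in an embedded orthogonal group. The condition is necessary because a skew-adjoint map which anticommutes with a unitary involution has even rank. For sufficiency we write down an invariant form and an involution. Both directions are proved from elementary algebra.
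\end{abstract}

\section{Introduction} \label{Intro}

Let $G$ be a group. One calls $g \in G$ \emph{real} if $hgh^{-1} = g^{-1}$ for some $h \in G$, and \emph{strongly real} if $h$ can be chosen with $h^2 = 1$. Both properties depend only on the conjugacy class of $g$. A finite group has as many real classes as real-valued irreducible characters, and this is one reason for determining the real and strongly real classes of the finite classical groups.

In characteristic not $2$, Wonenburger \cite{Wo66} proved that all real elements of a general linear group, and all elements of an orthogonal group, are strongly real. For the unitary group $\U(n, \FF_q)$ with $q$ odd, Gow and Vinroot \cite[Proposition 5.2(a)]{GoVi08} combined her theorem with Wall's description of conjugacy classes \cite{Wa63} to show that a real element is strongly real if its elementary divisors $(t \pm 1)^{2m}$ all have even multiplicity. Gates, Singh, and Vinroot \cite[Theorem 5.1]{GSV14} proved the converse, and Schaeffer Fry and Vinroot \cite{SFVi16} went on to treat the special unitary groups. Products of two involutions in unitary groups over general fields of characteristic not $2$ had been characterized in the thesis of B\"unger \cite{Bu97}. We know that work only through de Seguins Pazzis \cite{dSP23}, who proves Nielsen's symplectic counterpart by means of Wall invariants, and remarks that a proof of the unitary result by his method would be too long to include.

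The purpose of this note is to give a simpler proof of the classification in \cite{GSV14}, which is Theorem \ref{MainThm} below. The original proof of necessity reduces to unipotent elements by means of centralizers, follows the involution through a Jordan basis in eight lemmas, and then descends by two inductions to a matrix computation. We replace all of this with one observation. If a unitary involution $s$ inverts $g$, then each of the maps
$$ (g - g^{-1})(g + g^{-1} \mp 2)^j, \qquad j \geq 0, $$
is skew-adjoint and interchanges the two eigenspaces of $s$. Such a map has even rank, and these ranks determine the multiplicities in question modulo $2$. We also prove sufficiency directly, so that neither Wonenburger's theorem nor Wall's classification is assumed.

Several ingredients come from earlier work. The maps above are those which define the quadratic Wall invariants of a symplectic transformation, on certain subquotients of the space \cite[Section 1.4]{dSP23}. Nielsen's theorem says in part that these invariants are hyperbolic for a product of two involutions, and this is the closest antecedent of our argument known to us. The saving here comes from keeping the maps on the whole space and recording only their ranks, as in the familiar proof that a nilpotent skew-symmetric matrix has an even number of Jordan blocks of each even size. In the proof of sufficiency, the involution $t \mapsto t^{-1}$ of a cyclic module goes back to Wonenburger. Forms defined by a linear functional, and hyperbolic doubling, are standard devices; see \cite{Mi69} and \cite[Sections 1.3 and 2.1]{dSP23}.

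The paper is arranged as follows. Section \ref{Prelim} fixes notation and reproves the known fact that similar unitary transformations are conjugate. Section \ref{Parity} contains the rank argument, and can be read directly after Section \ref{Forms}. Section \ref{Construction} constructs the involutions. In Section \ref{Main} we deduce the theorem, and comment on symplectic groups and on characteristic $2$.

\section{Real elements of finite unitary groups} \label{Prelim}

\subsection{Hermitian forms} \label{Forms}

Unless stated otherwise, $q$ is odd. Write $\bar{b} = b^q$ for $b \in \FF_{q^2}$, and apply the bar entrywise to matrices and coefficientwise to polynomials. Let $V$ be an $n$-dimensional $\FF_{q^2}$-space with a non-degenerate Hermitian form $H$, linear in the second variable. The adjoint $a^*$ of a linear map $a$ is defined by $H(av, w) = H(v, a^* w)$, and $\U(n, \FF_q)$ is the group of all $g \in \GL(V)$ with $g^* = g^{-1}$. In a basis where $H$ has Gram matrix $J$, we have $a^* = J^{-1}\, {}^\top \bar{a}\, J$. Since every matrix is similar to its transpose, $a^*$ is similar to $\bar{a}$.

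Suppose the basis is such that $J$ has entries in $\FF_q$, so that $J$ is symmetric. The elements of $\U(n, \FF_q)$ whose matrices have entries in $\FF_q$ then form the orthogonal group $\gO^{\pm}(n, \FF_q)$ of $J$. A subgroup obtained in this way is an \emph{embedded orthogonal group}.

For $\eps = \pm 1$, the multiplicity of $(t - \eps)^i$ as an elementary divisor of $g$ is the number of Jordan blocks of $g$ with size $i$ and eigenvalue $\eps$.

\subsection{Similarity and conjugacy}

The next result is due to Ennola \cite{En62} and Wall \cite{Wa63}. For odd $q$ it follows from a standard norm argument, which we include.

\begin{proposition} \label{Conj}
Let $g$ and $g'$ be isometries of non-degenerate Hermitian spaces $(V, H)$ and $(V', H')$ over $\FF_{q^2}$. If $g$ and $g'$ are similar, then there is an isometry $c: V' \rightarrow V$ with $c g' c^{-1} = g$.
\end{proposition}
\begin{proof}
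Using the similarity, we may assume $V' = V$ and $g' = g$. Write $H'(v,w) = H(v, aw)$. Then $a$ is invertible, $a^* = a$, and $a$ commutes with $g$ because $g$ preserves both forms. It suffices to find a polynomial $c$ in $a$ with $c^* c = a$, for then $c$ commutes with $g$ and $H'(v,w) = H(cv, cw)$.

Choose $\omega \in \FF_{q^2}^{\times}$ with $\bar{\omega} = -\omega$, and put $\delta = \omega^2 \in \FF_q^{\times}$. For $x, y$ in the ring $R = \FF_q[a]$, the map $c = x + \omega y$ satisfies $c^* c = x^2 - \delta y^2$. So we must solve $x^2 - \delta y^2 = a$ in $R$. As $R$ is a product of finite local rings, we may work in one factor, with maximal ideal $M$. In the residue field, $x^2$ and $a + \delta y^2$ each take more than half of all values, so there is a solution $(x,y)$ modulo $M$. Since $a$ is a unit, $a = u(x^2 - \delta y^2)$ with $u \in 1 + M$. The group $1 + M$ has odd order, so $u = u_1^2$ for some $u_1$, and $(u_1 x, u_1 y)$ is a solution.
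\end{proof}

\subsection{Self-reciprocal polynomials} \label{Polys}

For a monic polynomial $p$ with $p(0) \neq 0$, let $\tilde{p}$ be the monic polynomial whose roots are the inverses of the roots of $p$, with multiplicity. Call $p$ \emph{self-reciprocal} if $p = \tilde{p}$. If $g \in \U(n, \FF_q)$ is real, then $g$ is similar to $g^{-1} = g^*$, and hence to $\bar{g}$. Each invariant factor $p$ of $g$ therefore satisfies $p = \tilde{p} = \bar{p}$. That is, \emph{the invariant factors of a real element are self-reciprocal and lie in $\FF_q[t]$}.

Call a self-reciprocal $f \in \FF_q[t]$ \emph{minimal} if it is irreducible, or is $h \tilde{h}$ with $h \in \FF_q[t]$ irreducible and $h \neq \tilde{h}$. By unique factorization, every self-reciprocal polynomial in $\FF_q[t]$ is a product of pairwise coprime powers $f^e$ with $f$ minimal, and the only self-reciprocal divisors of $f^e$ in $\FF_q[t]$ are powers of $f$. A minimal $f$ other than $t \pm 1$ has neither $1$ nor $-1$ as a root.

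\section{Parity of ranks} \label{Parity}

\begin{proposition} \label{Necessary}
If $g \in \U(n, \FF_q)$ is strongly real, or lies in an embedded orthogonal group, then every elementary divisor $(t \pm 1)^{2m}$ of $g$ has even multiplicity.
\end{proposition}
\begin{proof}
Fix $\eps = \pm 1$, and for $j \geq 0$ put
\begin{equation} \label{Tdef}
T_j = (g - g^{-1})(g + g^{-1} - 2\eps)^j = g^{-j-1} (g + \eps)(g - \eps)^{2j+1}.
\end{equation}
Replacing $g$ by $g^{-1}$ changes the sign of $T_j$, so $T_j^* = -T_j$. We claim that $T_j$ has even rank.

Suppose that $s \in \U(n, \FF_q)$ satisfies $s^2 = 1$ and $sgs = g^{-1}$. Then $V$ is the orthogonal direct sum of $V_+ = \ker(s-1)$ and $V_- = \ker(s+1)$. Since $s T_j s = -T_j$, the map $T_j$ interchanges these subspaces. As it is also skew-adjoint, it has the block form
$$ T_j = \left[ \begin{array}{cc} 0 & -X^* \\ X & 0 \end{array} \right], \qquad X: V_+ \rightarrow V_-, $$
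and so $\rank T_j = 2 \rank X$. If instead $g$ lies in the embedded orthogonal group of $J$, then $J T_j$ is a skew-symmetric matrix over $\FF_q$, and again the rank is even.

Now let $d_i = \dim \ker (g - \eps)^i$. Since $t + \eps$ and $t - \eps$ are coprime, (\ref{Tdef}) gives
$$ n - \rank T_j = \dim \ker(g + \eps) + d_{2j+1}. $$
Thus $d_1, d_3, d_5, \ldots$ all have the same parity. There are $d_i - d_{i-1}$ Jordan blocks with eigenvalue $\eps$ and size at least $i$. So the multiplicity of $(t - \eps)^{2m}$ is $2 d_{2m} - d_{2m-1} - d_{2m+1}$, which is even.
\end{proof}

\section{Construction of involutions} \label{Construction}

In this section we work over $\FF_q$. For a self-reciprocal $p \in \FF_q[t]$, let
$$ A_p = \FF_q[t]/(p) = \FF_q[t, t^{-1}]/(p), $$
and let $x_p$ be multiplication by $t$ on $A_p$. The substitution $t \mapsto t^{-1}$ takes $p$ to a unit multiple of itself, so it induces a ring automorphism $\sigma$ of $A_p$. We have $\sigma^2 = 1$ and $\sigma x_p \sigma = x_p^{-1}$.

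\begin{lemma} \label{Single}
Let $p = f^e$, where $f$ is minimal, and $e$ is odd if $f = t \pm 1$. Then $x_p$ is a strongly real element of an orthogonal group over $\FF_q$.
\end{lemma}
\begin{proof}
The roots of $f^{e-1}$, counted with multiplicity, can be grouped into pairs $\alpha_i, \alpha_i^{-1}$, $1 \leq i \leq d$. For $f = t \pm 1$ this is because $e-1$ is even, and otherwise it is because no root of $f$ is its own inverse. Hence
$$ z = t^{-d} f^{e-1} = \prod_{i=1}^{d} (t + t^{-1} - \alpha_i - \alpha_i^{-1}) $$
defines a nonzero element of $A_p$ fixed by $\sigma$. Choose a linear map $\lambda: A_p \rightarrow \FF_q$ with $\lambda(z) \neq 0$. After replacing $\lambda$ by $\lambda + \lambda \sigma$, we may also assume $\lambda \sigma = \lambda$. Then the bilinear form
$$ B(u,v) = \lambda\big(\sigma(u) v\big) $$
is symmetric, and is preserved by $x_p$ and $\sigma$. Its radical is therefore a $\sigma$-stable ideal of $A_p$. Such an ideal is generated by a self-reciprocal divisor of $f^e$, that is, by a power of $f$, so it contains $z$ unless it is zero. But $B(1,z) = \lambda(z) \neq 0$. Thus $B$ is non-degenerate, and $\sigma$ inverts $x_p$ in the orthogonal group of $B$.
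\end{proof}

\begin{lemma} \label{Double}
For any self-reciprocal $p \in \FF_q[t]$, the map $x_p \oplus x_p$ is similar to a strongly real element of an orthogonal group over $\FF_q$.
\end{lemma}
\begin{proof}
Choose a basis of $A_p$. The homomorphism $y \mapsto y \oplus {}^\top y^{-1}$ maps $\GL(A_p)$ into the orthogonal group of $\left[ \begin{smallmatrix} 0 & I \\ I & 0 \end{smallmatrix} \right]$. The image of $\sigma$ has square $1$ and inverts $x_p \oplus {}^\top x_p^{-1}$. Finally, ${}^\top x_p^{-1}$ is similar to $x_p^{-1}$, and hence to $x_p$.
\end{proof}

\section{Main Results} \label{Main}

\subsection{The classification}

\begin{theorem}[Gates, Singh, and Vinroot] \label{MainThm}
Let $q$ be odd and $g \in \U(n, \FF_q)$. The following are equivalent.
\begin{enumerate}
\item[(i)] The element $g$ is strongly real.
\item[(ii)] The element $g$ is real, and each of its elementary divisors of the form $(t \pm 1)^{2m}$ has even multiplicity.
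\item[(iii)] The element $g$ lies in an embedded orthogonal group $\gO^{\pm}(n, \FF_q)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{Necessary}, (i) implies (ii). So does (iii), because in that case $g^{-1} = g^*$ is similar to $\bar{g} = g$, and $g$ is real by Proposition \ref{Conj}.

Assume (ii). By Section \ref{Polys} and the Chinese remainder theorem, $g$ is similar over $\FF_{q^2}$ to a direct sum of maps $x_{f^e}$ with $f$ minimal. The summands with $f = t \pm 1$ correspond to the elementary divisors $(t \pm 1)^e$ of $g$, so those among them with $e$ even can be grouped into equal pairs. Apply Lemma \ref{Double} to these pairs and Lemma \ref{Single} to all other summands, and take the orthogonal sum. We obtain an invertible symmetric matrix $J$ over $\FF_q$, and elements $g_0, s_0$ of its orthogonal group, such that $g_0$ is similar to $g$ and
$$ s_0^2 = 1, \qquad s_0 g_0 s_0 = g_0^{-1}. $$
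Over $\FF_{q^2}$, the matrix $J$ is Hermitian, and $g_0$ and $s_0$ are isometries of the Hermitian form it defines. By Proposition \ref{Conj}, $V$ has a basis in which $H$ has Gram matrix $J$ and $g$ has matrix $g_0$. This gives (iii), and the element with matrix $s_0$ gives (i).
\end{proof}

\subsection{Symplectic groups and characteristic $2$}

For strongly real elements, the proof of Proposition \ref{Necessary} uses only that $2 \neq 0$ and that a map and its adjoint have equal rank. It therefore applies unchanged to the isometry group of a non-degenerate Hermitian, symmetric, or alternating form over any field of characteristic not $2$. In particular, it gives the necessary condition for $\Sp(2n, \FF_q)$ in \cite[Corollary 5.1]{GSV14} without passing through a unitary group. That condition is also part of Nielsen's theorem \cite{dSP23}.

The assumption that $q$ is odd cannot be dropped. For $q$ even, a transvection in $\U(2, \FF_q)$ is an involution, and so is strongly real, although its only elementary divisor is $(t-1)^2$. Partial results for even $q$ are in \cite[Section 6]{GSV14}.

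\end{document}
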